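\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Ric}{\operatorname{Ric}}

\title{A short proof of Xu's gradient estimate\\ for $u_t=\Delta F(u)$ on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of X.~Xu's localized Hamilton-type gradient estimate for positive solutions of $u_t=\Delta F(u)$ under a lower Ricci curvature bound. After a change of unknown, Bochner's formula gives a pointwise inequality for the reciprocal of the length of the gradient. We touch this reciprocal from below by a paraboloid, and the estimate reduces to one quadratic inequality. The constant is explicit, and one hypothesis of the original theorem is not needed. Estimates for the fast diffusion and porous medium equations follow by substitution.

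\medskip
\noindent{\it Keywords:} Hamilton-type gradient estimate, Bernstein method, fast diffusion equation, porous medium equation.

\noindent{\it MSC 2020:} 58J35, 35B45, 35K55.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of a local gradient estimate for positive solutions of
\begin{equation}\label{eq:F}
u_t=\Delta F(u),\qquad F\in C^2(0,\infty),\quad F'>0 .
\end{equation}
Throughout, $M^n$ is a complete Riemannian manifold of dimension $n\ge1$ with $\Ric\ge-k$, where $k\ge0$; for $n=1$ one may take $k=0$. We write
\[
Q_{R,T}=B(x_0,R)\times[t_0-T,t_0].
\]
The model case $F(u)=u^p$ is the heat equation for $p=1$, the fast diffusion equation (FDE) for $0<p<1$, and the porous medium equation (PME) for $p>1$. See \cite{V} for their theory and applications.

For the heat equation, the estimate of Li and Yau \cite{LY} controls a combination of space and time derivatives. Hamilton found a bound for the space derivative alone.

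\medskip
\noindent{\bf Theorem A (Hamilton \cite{H}).} {\it If $M^n$ is closed and $0<u\le\Lambda$ solves the heat equation for $t>0$, then
\[
\frac{|\nabla u|^2}{u^2}\le\Big(\frac1t+2k\Big)\ln\frac\Lambda u .
\]}

Its local counterpart is the following.

\medskip
\noindent{\bf Theorem B (Souplet and Zhang \cite{SZ}).} {\it If $0<u\le\Lambda$ solves the heat equation in $Q_{R,T}$, then in $Q_{R/2,T/2}$
\[
\frac{|\nabla u|}{u}\le C(n)\Big(\frac1R+\frac1{\sqrt T}+\sqrt k\Big)\Big(1+\ln\frac\Lambda u\Big).
\]}

Ma, Zhao and Song \cite{MZS} extended Theorem B to \eqref{eq:F} under restrictive conditions on $F$. Xu \cite[Theorem 1.1]{Xu} then obtained the result that we reprove here.

\begin{theorem}[Gradient estimate]\label{thm:main}
Let $u$ be a positive solution of \eqref{eq:F} in $Q_{R,T}$, and let $G$ be a primitive of $F'(s)/s$. Assume that there are constants $\alpha\in\mathbb R$ and $K,\delta,\gamma>0$ such that every value $s$ of $u$ satisfies $F'(s)\le K$, $\alpha-G(s)\ge\delta$, and
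\begin{equation}\tag{C}\label{eq:C}
2+\frac{sF''(s)}{F'(s)}\Big(2-(n-1)\frac{sF''(s)}{F'(s)}\cdot\frac{\alpha-G(s)}{F'(s)}\Big)\ge\gamma .
\end{equation}
Then
\[
\sup_{Q_{R/2,T/2}}\frac{|\nabla G(u)|}{\alpha-G(u)}
\le C(n,\delta,K,\gamma)\Big(\frac1R+\frac1{\sqrt T}+\sqrt k\Big).
\]
\end{theorem}

The statement in \cite{Xu} also assumes $|sF''(s)|/F'(s)\le\tau$, and its constant depends on $\tau$. We do not need this assumption.

There has been related work since. Dipierro, Gao and Valdinoci \cite{DGV} added source terms and obtained estimates up to the boundary, under conditions of the kind used in \cite{MZS}. Wang and Hao \cite{WH} extended Xu's estimate to $u_t=\Delta_pF(u)$ using Bochner identities for the linearized $p$-Laplacian. They take $F\in C^3$, and their constant also depends on the oscillation of the pressure. For power nonlinearities, Sun and Yang \cite{SY} reach all exponents by De Giorgi iteration and heat kernel bounds, but they estimate the gradient of a high power of $u$ instead.

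Our proof uses only one fact about \eqref{eq:F}: the function $v=-\ln(\alpha-G(u))$ solves an equation of the form
\begin{equation}\label{eq:v}
v_t=a(v)\Delta v+c(v)|\nabla v|^2,\qquad a,c\in C^1,\quad a>0 .
\end{equation}
The computation is shortest when $a$ and $c$ are left unspecified, so we prove the estimate in that form. Put
\begin{equation}\label{eq:mu}
\mu=-c'-\frac{(n-1)(a')^2}{4a}.
\end{equation}

\begin{theorem}\label{thm:v}
Let $v$ solve \eqref{eq:v} in $Q_{R,T}$. Assume that there are constants $A_1,A_2,A_3\ge0$ such that, on the range of $v$,
\begin{equation}\label{eq:A}
|a'+2c|\le A_1\mu,\qquad a\le A_2\mu,\qquad 1\le A_3\mu .
\end{equation}
Then
\[
\sup_{Q_{R/2,T/2}}|\nabla v|\le\frac{8A_1}{R}
+4\Big(\frac{3(n+4)A_2}{R^2}+\frac{A_3}{T}+2A_2k\Big)^{1/2}.
\]
\end{theorem}

\begin{remark}
The proof in \cite{Xu} has three technical steps, and each is removed here.
\begin{enumerate}
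\item The quotient $|\nabla G|^2/(\alpha-G)^2$ is differentiated term by term, as it is in \cite{DGV}, and then regrouped with a free parameter. We differentiate \eqref{eq:v} once, which produces four terms.
\item The Hessian is controlled by solving an extremal problem for symmetric matrices. We complete a square in one real variable.
\item A Li--Yau cut-off function is introduced, and five error terms are absorbed by Young's inequality. We work with $1/|\nabla v|$ and insert the derivatives of an explicit paraboloid at one contact point.
\end{enumerate}
\end{remark}

\begin{remark}
The method is still Bernstein's, and its ingredients have precedents. The quantity $|\nabla v|^2$ is the one used in \cite{SZ,MZS,Xu}, and for $v=-\ln(\alpha-G(u))$ our intermediate inequality \eqref{eq:w} is the one reached in \cite[Lemma 2.1]{Xu}. Changing the unknown and absorbing $|\nabla v|^2\Delta v$ into the Hessian term goes back to B\'enilan's work on the PME in $\mathbb R^n$ \cite{Be}; see also \cite{BL}. A frame adapted to the gradient is used by Yau \cite{Y}. Weights quadratic in the distance appear in Cheng and Yau \cite{CY}, and space-time versions in Ecker and Huisken \cite{EH}. Our contribution is the short route to Theorem \ref{thm:main} through Lemma \ref{lem:l}, and the removal of $\tau$.
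\end{remark}

Section 2 proves both theorems. Its only geometric inputs are Bochner's formula and Laplacian comparison. Section 3 applies them to the model equations. As in \cite{Xu}, we compute with continuous derivatives $\nabla^3v$ and $\nabla v_t$. Appendix A shows that $C^{2,1}$ solutions are covered as well.

\section{Hamilton-type gradient estimates}

In this section $a$, $c$, $a'$, $c'$ and $\mu$ are evaluated at $v(x,t)$.

\begin{lemma}\label{lem:l}
Let $v$ solve \eqref{eq:v}. Wherever $\nabla v\ne0$, the function $\ell=1/|\nabla v|$ satisfies
\begin{equation}\label{eq:l}
\mu\le\ell\ell_t+a\big(3|\nabla\ell|^2-\ell\Delta\ell+k\ell^2\big)+|a'+2c|\,|\nabla\ell| .
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:l}]
Let $w=|\nabla v|^2$. At the given point take an orthonormal basis with $e_1=\nabla v/|\nabla v|$, so that $\langle\nabla v,\nabla w\rangle=2wv_{11}$. Differentiating \eqref{eq:v} along $\nabla v$ gives
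\[
\tfrac12w_t=a\langle\nabla v,\nabla\Delta v\rangle+a'w\Delta v+2cwv_{11}+c'w^2 .
\]
By Bochner's formula,
\[
\langle\nabla v,\nabla\Delta v\rangle
=\tfrac12\Delta w-\Ric(\nabla v,\nabla v)-|\nabla^2v|^2
\le\tfrac12\Delta w+kw-\sum_{i\ge2}v_{ii}^2 .
\]
Since $\Delta v=v_{11}+\sum_{i\ge2}v_{ii}$, it follows that
\[
\tfrac12w_t\le a\big(\tfrac12\Delta w+kw\big)+(a'+2c)wv_{11}+c'w^2
+\sum_{i\ge2}\big(a'wv_{ii}-av_{ii}^2\big).
\]
Each of the $n-1$ summands is at most $(a')^2w^2/(4a)$. Hence
\begin{equation}\label{eq:w}
\mu w^2\le-\tfrac12w_t+a\big(\tfrac12\Delta w+kw\big)+(a'+2c)wv_{11}.
\end{equation}
From $w=\ell^{-2}$ we have
\[
-\tfrac12w_t=w^2\ell\ell_t,\qquad
\tfrac12\Delta w=w^2\big(3|\nabla\ell|^2-\ell\Delta\ell\big),\qquad
wv_{11}=-w^2\langle\nabla\ell,e_1\rangle .
\]
Dividing \eqref{eq:w} by $w^2$ gives \eqref{eq:l}.
\end{proof}

Let $r=d(\cdot,x_0)$. The Laplacian comparison theorem states that $\Delta r\le(n-1)/r+\sqrt{(n-1)k}$ wherever $r$ is smooth. Thus, off the cut locus,
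\[
\Delta r^2\le2n+2r\sqrt{(n-1)k}\le3n-1+kr^2 .
\]
We use it in Calabi's form \cite{Ca}: near any point $x_1$ there is a smooth function $\rho\ge r^2$ with
\begin{equation}\label{eq:rho}
\rho=r^2,\qquad|\nabla\rho|=2r,\qquad\Delta\rho\le3n+kr^2\qquad\text{at }x_1 .
\end{equation}
Off the cut locus, take $\rho=r^2$. On it, take $\rho=(\varepsilon+d(\cdot,x_\varepsilon))^2$, where $x_\varepsilon$ lies at a small distance $\varepsilon$ from $x_0$ on a minimizing geodesic to $x_1$.

\begin{proof}[\bf Proof of Theorem \ref{thm:v}]
Translate time so that $0\le t\le T$. By shrinking $R$ slightly and passing to the limit at the end, we may assume that the ball is closed, hence compact. Put
\[
m=\max_{Q_{R,T}}\Big(\frac tT-\frac{r^2}{R^2}\Big)|\nabla v| .
\]
The bracket is at least $1/4$ on $Q_{R/2,T/2}$, so $|\nabla v|\le4m$ there. We may assume $m>0$. Then at a maximum point $P=(x_1,t_1)$ we have $t_1>0$, $r<R$ and $\nabla v\ne0$.

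With $\rho$ as in \eqref{eq:rho}, the paraboloid
\[
\psi=\frac1m\Big(\frac tT-\frac\rho{R^2}\Big)
\]
satisfies $\psi\le\ell$ near $P$, with equality at $P$. So $\nabla\ell=\nabla\psi$, $\Delta\ell\ge\Delta\psi$ and $\ell_t\le\psi_t$ at $P$. Therefore \eqref{eq:l} holds at $P$ with $\psi$ in place of $\ell$. At this point
\[
0<m\psi\le1,\qquad m\psi_t=\frac1T,\qquad m|\nabla\psi|\le\frac2R,\qquad
-m\Delta\psi\le\frac{3n}{R^2}+k .
\]
Insert these bounds, multiply by $m^2/\mu>0$, and use \eqref{eq:A}. The result is
\[
m^2\le S+\frac{2A_1}{R}\,m,\qquad\text{where}\quad
S=\frac{A_3}{T}+A_2\Big(\frac{3(n+4)}{R^2}+2k\Big).
\]
Hence $m\le2A_1/R+\sqrt S$, which proves the theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Put
\[
h=\alpha-G(u),\qquad v=-\ln h,\qquad a=F'(u),\qquad b=\frac{uF''(u)}{F'(u)} .
\]
The quantity to be estimated is $|\nabla v|$. Since $dv/du=a/(uh)>0$, we may regard $u$, $h$ and $a$ as $C^1$ functions of $v$. They satisfy $h'=-h$ and $a'=bh$. Moreover,
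\[
au_t=uh\,v_t,\qquad\nabla F(u)=a\nabla u=uh\nabla v,\qquad\nabla(uh)=(h-a)\nabla u .
\]
Equation \eqref{eq:F} therefore becomes
\[
v_t=\frac a{uh}\operatorname{div}(uh\nabla v)=a\Delta v+(h-a)|\nabla v|^2 .
\]
This is \eqref{eq:v} with $c=h-a$, and
\begin{equation}\label{eq:dict}
\frac{2\mu}h=2(1+b)-\frac{(n-1)b^2h}{2a},\qquad a'+2c=(1+b)h+h-2a .
\end{equation}

Condition \eqref{eq:C} says that $0\le(n-1)b^2h/a\le2(1+b)-\gamma$. It gives $1+b\ge\gamma/2$ and $2\mu/h\ge(1+b)+\gamma/2$. Consequently
\[
2\mu\ge(1+b)h>0\qquad\text{and}\qquad2\mu\ge\gamma h\ge\gamma\delta .
\]
As $a\le K$, the bounds \eqref{eq:A} hold with
\[
A_1=2+\frac2\gamma+\frac{4K}{\gamma\delta},\qquad
A_2=\frac{2K}{\gamma\delta},\qquad A_3=\frac2{\gamma\delta}.
\]
Theorem \ref{thm:v} now gives the estimate.
\end{proof}

\begin{remark}
By \eqref{eq:dict}, the bound $2\mu\ge\gamma h$ needs only the weaker form of \eqref{eq:C} in which $n-1$ is replaced by $(n-1)/2$. This is the coefficient actually obtained in Xu's computation, as Wang and Hao \cite{WH} point out. Under that weaker condition and Xu's hypothesis $|b|\le\tau$, our proof applies with the same $A_2$ and $A_3$, and with $A_1=2(2+\tau+2K/\delta)/\gamma$.
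\end{remark}

\section{Gradient estimates for FDE and PME}

In \cite{Xu} the estimates for FDE and PME are obtained by running the maximum principle argument again. Here it is enough to substitute \eqref{eq:dict}, which holds whenever $h>0$, into Theorem \ref{thm:v}. Throughout this section, $0<u\le\Lambda$ solves $u_t=\Delta u^p$ in $Q_{R,T}$, so that $b=p-1$. For $p\ne1$ we take $G(s)=\frac p{p-1}s^{p-1}$.

\subsection{Heat equation}

Theorem B is the case $G(s)=\ln s$, $\alpha=1+\ln\Lambda$, $K=\delta=1$, $\gamma=2$ of Theorem \ref{thm:main}.

\subsection{Fast diffusion equation}

\begin{corollary}[{\cite[Theorem 1.2]{Xu}}]\label{cor:fde}
If $1-\frac4{n+3}<p<1$, then
\[
\sup_{Q_{R/2,T/2}}\frac{|\nabla u|}u\le
C(n,p)\Big(\frac1R+\frac{\Lambda^{(1-p)/2}}{\sqrt T}+\sqrt k\Big).
\]
\end{corollary}

\begin{proof}[\bf Proof of Corollary \ref{cor:fde}]
Take $\alpha=0$. Then $h=\frac p{1-p}u^{p-1}$, $a=(1-p)h$ and $|\nabla v|=(1-p)|\nabla u|/u$. By \eqref{eq:dict}, $a'+2c=(3p-1)h$ and $\mu=\theta h$, where $\theta=p-(n-1)(1-p)/4>0$. Apply Theorem \ref{thm:v} with
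\[
A_1=\frac{|3p-1|}\theta,\qquad A_2=\frac{1-p}\theta,\qquad
A_3=\frac{(1-p)\Lambda^{1-p}}{p\theta}.\qedhere
\]
\end{proof}

\subsection{Porous medium equation}

\begin{corollary}\label{cor:pme}
Let $p>1$, $\sigma>0$ and $\alpha=(1+\sigma)G(\Lambda)$. Assume that in $Q_{R,T}$
\begin{equation}\label{eq:pinch}
2p-\frac{(n-1)(p-1)}2\Big((1+\sigma)\Big(\frac\Lambda u\Big)^{p-1}-1\Big)\ge\gamma>0 .
\end{equation}
Then
\[
\sup_{Q_{R/2,T/2}}\frac{|\nabla G(u)|}{\alpha-G(u)}\le
C(n,p)\Big(\frac{1+\sigma}{\gamma\sigma R}
+\frac1{\sqrt{\gamma\sigma\Lambda^{p-1}T}}+\sqrt{\frac k{\gamma\sigma}}\Big).
\]
\end{corollary}

\begin{proof}[\bf Proof of Corollary \ref{cor:pme}]
The left side of \eqref{eq:pinch} equals $2\mu/h$. Also $h\ge\sigma G(\Lambda)$ and $a/h\le(p-1)/\sigma$. Apply Theorem \ref{thm:v} with
\[
A_1=\frac2\gamma\Big(p+1+\frac{2(p-1)}\sigma\Big),\qquad
A_2=\frac{2(p-1)}{\gamma\sigma},\qquad A_3=\frac2{\gamma\sigma G(\Lambda)} .
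\]
Since $\gamma\le2p$, we have $\sqrt{A_2}\le C(p)(1+\sigma)/(\gamma\sigma)$, and the estimate follows.
\end{proof}

For $n=1$, condition \eqref{eq:pinch} holds with $\gamma=2p$, and we recover \cite[Theorem 1.4]{Xu}. For $n\ge2$ it is the pinching condition of \cite[Theorem 1.6]{Xu}. Our bound agrees with the one stated there except in the curvature term, which is written there without $\gamma$. The Liouville theorems of \cite{Xu} are deduced in that paper from Corollary \ref{cor:fde} and the case $n=1$ of Corollary \ref{cor:pme}, by letting the cylinder grow.

\section*{Appendix A. Solutions of class $C^{2,1}$}

This appendix is needed only if one does not assume, as \cite{Xu} implicitly does, that $\nabla^3v$ and $\nabla v_t$ exist. Suppose just that $v$, $v_t$, $\nabla v$ and $\nabla^2v$ are continuous. We use two standard facts about a linear uniformly parabolic operator $\mathcal L=\partial_t-a^{ij}\partial_{ij}-b^i\partial_i$ with bounded continuous coefficients \cite[Chapter VII]{Li}.
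\begin{enumerate}
\item[(i)] For $1<q<\infty$, the $L^q$ norms of $Z$ and $\mathcal LZ$ on a cylinder bound the $W^{2,1}_q$ norm of $Z$ on a smaller cylinder with the same top center.
\item[(ii)] A continuous function $Z\in W^{2,1}_{n+1}$ with $\mathcal LZ\ge0$ a.e.\ attains its minimum on the parabolic boundary.
\end{enumerate}

In a chart, \eqref{eq:v} reads $v_t-a^{ij}\partial_{ij}v=f$, where $a^{ij}$, $f$ and their first space derivatives are continuous. The spatial difference quotients of $v$ solve equations with the same operator and locally uniformly bounded right sides. By (i), $\nabla v\in W^{2,1}_q$ locally for all $q<\infty$. The proof of Lemma \ref{lem:l} is thus valid almost everywhere. Near the point $P$ in the proof of Theorem \ref{thm:v}, it gives $\ell_t-a\Delta\ell\ge E$ a.e., where
\[
E=\ell^{-1}\Big(\mu-a\big(3|\nabla\ell|^2+k\ell^2\big)-|a'+2c|\,|\nabla\ell|\Big)
\]
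is continuous.

Suppose that $\psi_t-a\Delta\psi<E$ at $P$. In local coordinates put
\[
Z=\ell-\psi+|x-x_1|^4+(t-t_1)^2 .
\]
Then $Z_t-a\Delta Z\ge0$ a.e.\ in a small cylinder with top center $P$. But $Z$ is positive on the parabolic boundary and vanishes at $P$, which contradicts (ii). Hence $\psi_t-a\Delta\psi\ge E$ at $P$. Since $\ell=\psi$ and $\nabla\ell=\nabla\psi$ there, \eqref{eq:l} holds at $P$ with $\psi$ in place of $\ell$. This is all that the proof of Theorem \ref{thm:v} uses.

\end{document}
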